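\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{propo}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\bz}{\bar z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ri}{\operatorname{ri}}

\title{\textbf{Optimal Bounds for Noisy Linear Inverse Problems\\ with and without Side Information}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a structured signal from $m$ Gaussian measurements corrupted by an arbitrary fixed noise vector. For the constrained Lasso we determine the worst case over the noise, for every convex function and every $m$. The normalized error grows stochastically as the noise shrinks. Unless the data can be fitted exactly, its limit is the error of ordinary least squares with a random number of unknowns, drawn from the intrinsic volumes of the tangent cone. Consequently the normalized error is at most $s/\sqrt{m-s^2}$ with probability $1-e^{-t^2/2}$, where $s=\sqrt\delta+t$ and $\delta$ is the statistical dimension of that cone. This formula was previously known only asymptotically. We also find the sharp bound for the second order cone program (SOCP). Finally, we prove the Lasso bound, up to adding $4$ to $t$, for the square-root Lasso, which uses no side information.
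\end{abstract}

\section{Introduction}
A signal $x_0\in\R^n$ is observed through $y=Ax_0+z$. Throughout, $A\in\R^{m\times n}$ has independent $\Nn(0,\frac1m)$ entries, $z\neq0$ is fixed, and $f:\R^n\to\R$ is a convex function that promotes the structure of $x_0$. Random noise independent of $A$ is covered by conditioning. We consider three estimators.

\subsection{Lasso and SOCP with exact side information}
If $f(x_0)$ or $\|z\|$ is known, one can solve, respectively,
\begin{align}
&\min_x\ \|y-Ax\|\quad\text{subject to}\quad f(x)\le f(x_0),\label{lasso}\\
&\min_x\ f(x)\quad\text{subject to}\quad \|y-Ax\|\le\|z\|.\label{socp}
\end{align}

\subsection{Lasso without side information}
If neither is known, one can fix $\lambda\ge0$ and solve the square-root Lasso \cite{BCW},
\begin{equation}\label{sqrt}
\min_x\ \|y-Ax\|+\frac{\lambda}{\sqrt m}f(x).
\end{equation}
We write $\Ec_L$, $\Ec_S$, $\Ec_\lambda$ for the supremum of $\|x-x_0\|/\|z\|$ over all solutions of \eqref{lasso}, \eqref{socp}, \eqref{sqrt}. The value is $\infty$ if there is no solution.

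Oymak, Thrampoulidis and Hassibi \cite{OTH} proved that, with probability $1-6e^{-t^2/26}$,
\begin{equation}\label{old}
\max\{\Ec_L,\tfrac12\Ec_S\}\le\frac{\sqrt m}{\gamma_{m-1}}\,\frac{\omega+t}{\gamma_m-\omega-t},\qquad 0\le t\le\gamma_m-\omega .
\end{equation}
Here $\omega$ is the Gaussian width defined below and $\gamma_d$ is the expected norm of a standard normal vector in $\R^d$. They noted that, near the phase transition, \eqref{old} exceeds the asymptotic Lasso error $\omega/\sqrt{m-\omega^2}$ by an arbitrarily large factor. This paper answers three questions.
\begin{itemize}
\item[-] What is the worst-case distribution of $\Ec_L$ at a given finite $m$?
\item[-] What are the best simple bounds for \eqref{lasso} and \eqref{socp}?
\item[-] Does the Lasso bound survive without side information?
\end{itemize}

\section{Result}
The letters $g,h$ denote independent standard normal vectors, and $\Pi_C$ is the projection onto $C$.

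\begin{defn}[Tangent cone and its size]
Let $D_f=\{w: f(x_0+w)\le f(x_0)\}$, and let $C$ be the closure of its conic hull. The Gaussian width and the statistical dimension of $C$ are $\omega=\E\|\Pi_Cg\|$ and $\delta=\E\|\Pi_Cg\|^2$. They satisfy $\omega^2\le\delta\le\omega^2+1$.
\end{defn}

\begin{defn}[Intrinsic volumes \cite{ALMT,MT}]
For a polyhedral cone $C$, let $v_k$ be the probability that $\Pi_Cg$ lies in the relative interior of a $k$-dimensional face. For other closed convex cones, $v_k$ is defined by continuity. The random variable $V$ has the law $\Pro(V=k)=v_k$, and $\E V=\delta$.
\end{defn}

\begin{defn}[Least-squares error]
For $1\le k<m$, put $\Lambda_k=\sqrt{mB_k/W_k}$, where $B_k\sim\mathrm{Beta}(\frac k2,\frac{m-k}2)$ and $W_k\sim\chi^2_{m-k+1}$ are independent of each other and of $V$. Put $\Lambda_0=0$, and $\Lambda_k=\infty$ for $k\ge m$.
\end{defn}

Let $\Ec_C$ be the normalized error of \eqref{lasso} when its feasible set is replaced by $x_0+C$. The law of $\Ec_C$ does not depend on $z$.

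\begin{thm}[The worst case for the Lasso]\label{thm:exact}
Let $m,n,f,x_0$ and $r\ge0$ be arbitrary.
\begin{itemize}
\item[(i)] $\Pro(\Ec_L>r)$ is a nonincreasing function of $\|z\|$, and it tends to $\Pro(\Ec_C>r)$ as $\|z\|\to0$.
\item[(ii)] $\Pro(\Ec_C>r,\ z\notin AC)=\sum_{k<m}v_k\,\Pro(\Lambda_k>r)$, and $\Pro(z\in AC)=\Pro(V\ge m)$.
\end{itemize}
In particular,
\begin{equation}\label{sandwich}
\Pro(\Lambda_V>r)-\Pro(V\ge m)\ \le\ \sup_{z\ne0}\Pro(\Ec_L>r)=\Pro(\Ec_C>r)\ \le\ \Pro(\Lambda_V>r).
\end{equation}
\end{thm}

\begin{thm}[Simple bounds]\label{thm:simple}
Let $t>0$. For every $z\neq0$,
\begin{align}
\Pro\Big(\Ec_L>\frac{s}{\sqrt{m-s^2}}\Big)&\le e^{-t^2/2}&&\text{if } s=\sqrt\delta+t<\sqrt m,\label{Lup}\\
\Pro\Big(\Ec_S>\frac{2\sqrt m\,s}{m-1-s^2}\Big)&\le e^{-t^2/2}&&\text{if } s=\omega+t<\sqrt{m-1}.\label{Sup}
\end{align}
Conversely, for every $f$ and $x_0$,
\begin{equation}\label{Llow}
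\lim_{\|z\|\to0}\Pro\Big(\Ec_L\le\frac{s}{\sqrt{m+1-s^2}}\Big)\le e^{-t^2/2}+\Pro(V\ge m)\qquad\text{if } 0<s=\sqrt\delta-t<\sqrt m .
\end{equation}
\end{thm}

\noindent\textbf{Remark 1:} The proof shows that $\Pro(V\ge m)\le e^{-(\sqrt m-\sqrt\delta)^2/2}$ when $m>\delta$. So the two ends of \eqref{sandwich} nearly coincide above the phase transition. They are equal when $n<m$.

\noindent\textbf{Remark 2:} Theorem \ref{thm:simple} implies \eqref{old}. That bound is vacuous unless $t>6$. In that range, apply Theorem \ref{thm:simple} with $t/\sqrt{13}$. Then $s\le\omega+t-3\le\gamma_{m-1}$, so $\sqrt{m-s^2}\ge\gamma_m-s$ and $m-1-s^2\ge\gamma_{m-1}(\gamma_m-s)$.

\noindent\textbf{Remark 3:} The constant $\frac12$ in the exponent cannot be increased. For $n=1$ and $f(x)=-x$, we have $\Ec_S=2\Ec_L$, and $\sqrt m\,\Ec_L$ converges in law to the positive part of a standard normal variable as $m\to\infty$. The threshold in \eqref{Lup} is sharp by \eqref{Llow}. The one in \eqref{Sup} is sharp by Proposition \ref{prop:socp} below.

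\section{Applications}
In \eqref{Lup} and \eqref{Sup}, $\sqrt\delta$ and $\omega$ may be replaced by any upper bounds. The usual estimates \cite{CRPW} are bounds on $\delta$, and give the following.

\begin{cor}
Let $\bar\delta$ be as below and $s=\sqrt{\bar\delta}+t<\sqrt m$. With probability at least $1-e^{-t^2/2}$, every solution of \eqref{lasso} satisfies $\|x-x_0\|\le\|z\|\,s/\sqrt{m-s^2}$.
\begin{itemize}
\item \textbf{Sparse signals:} $x_0$ is $k$-sparse, $f$ is the $\ell_1$ norm, and $\bar\delta=2k\log(en/k)$.
\item \textbf{Low-rank matrices:} $x_0\in\R^{d\times d}$ has rank $r$, $f$ is the nuclear norm, and $\bar\delta=3r(2d-r)$.
\end{itemize}
\end{cor}

\section{Interpretation of the results}
\subsection{Comparison to least squares}
For $k<m$, $\Lambda_k$ is the normalized error of least squares on an $m\times k$ Gaussian system (Lemma \ref{lem:bp}). The authors of \cite{OTH} read their bound as saying that the Lasso resembles such a system with $k=\omega^2$. Theorem \ref{thm:exact} makes this exact. The Lasso is stochastically at least as accurate as least squares with $V$ unknowns. At vanishing noise the two laws agree, apart from the event $z\in AC$.

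\subsection{Comparison to related works}
\noindent\textbf{Asymptotic analysis:} The value $\delta/(m-\delta)$ for the squared error at low noise is due to Stojnic \cite{Sto} for the $\ell_1$ norm and to \cite{OTH2} for general $f$. The convex Gaussian min-max theorem later gave the limiting error at every noise level \cite{TOH2,TAH}. The closest result is Han's \cite{Han}. For i.i.d.\ noise, he shows that the risk of constrained least squares is asymptotically equivalent to the solution of a fixed-point equation. He also shows that this solution is at most $\delta/(m-\delta)$, with equality at low noise. His equivalence assumes bounded risk and a nondegeneracy condition, and holds above the parametric rate. Our results concern the random error itself, for fixed noise and all dimensions. That low noise is the worst case for denoising, where no matrix is involved, was shown in \cite{OH}.

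\smallskip
\noindent\textbf{Non-asymptotic bounds:} To our knowledge, \eqref{old} and its analogue \cite{TOH} for \eqref{sqrt} were the best explicit bounds for general $f$ and fixed noise. Replacing $\sqrt m-s$ by $\sqrt{m-s^2}$ gains the factor $\sqrt{(\sqrt m+s)/(\sqrt m-s)}$, which is unbounded. Our proof of \eqref{Sup} is a short refinement of the use of Gordon's inequality in \cite{CRPW,TOH}. The Lasso bounds need different arguments.

\smallskip
\noindent\textbf{Integral geometry:} Part (ii) of Theorem \ref{thm:exact} uses the face-by-face computation behind chi-bar-squared laws \cite{MT} and random conic programs \cite{AB}. The formula for $\Pro(z\in AC)$ is known; see \cite{AB,ALMT,GKZ}. The main new ingredient is part (i).

\section{Further remarks}
\subsection{Removing the side information}
Let $\delta_\lambda=\E\dist(g,\lambda\partial f(x_0))^2$.

\begin{thm}\label{thm:reg}
Let $\lambda\ge0$, $t>0$ and $s=\sqrt{\delta_\lambda}+t<\sqrt m$. For every $z\ne0$,
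\[
\Pro\Big(\Ec_\lambda>\frac{s}{\sqrt{m-s^2}}\Big)\le 50(1+t)\,e^{-t^2/2}.
\]
In particular, if $s=\sqrt{\delta_\lambda}+t+4<\sqrt m$, the probability is at most $e^{-t^2/2}$.
\end{thm}

The bound of \cite{TOH} is $2s/(\sqrt{m-1}-s)$, with failure probability $5e^{-t^2/32}$. Its authors suspected that the factor $2$ was an artifact of their proof. Theorem \ref{thm:reg} confirms this and also gives the denominator of the asymptotic formula in \cite{OTH2}. It includes the small values of $\lambda$ at which \eqref{sqrt} interpolates the data.

\subsection{The SOCP bound is attained}
For the SOCP, neither the factor $2$ nor the denominator can be improved.

\begin{propo}\label{prop:socp}
Let $0<t<\omega_0<\sqrt m$. In a sufficiently large dimension there are $f$ and $x_0$ with $\delta\le\omega_0^2+1$ such that, for every $z\neq0$,
\[
\Pro\Big(\Ec_S\ge\frac{2\sqrt m\,(\omega_0-t)}{(\sqrt m+t)^2-\omega_0^2}\Big)\ge1-2e^{-t^2/2}.
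\]
\end{propo}
The ratio of this threshold to that of \eqref{Sup}, with $\omega$ replaced by $\omega_0+1$, tends to $1$ when $t$ is fixed and both $\omega_0$ and $\sqrt m-\omega_0$ tend to infinity.

\begin{proof}
On $\R\times\R^n$ take $x_0=0$ and $f(w_1,w')=\max\{-w_1,\ n\|w'\|-\sqrt n\,\omega_0w_1\}$. Then $C=\{\|w'\|\le\omega_0w_1/\sqrt n\}$. So $\|\Pi_Cg\|\le(g_1+\omega_0\|g'\|/\sqrt n)_+$, and $\delta\le\omega_0^2+1$.

Put $\bz=z/\|z\|$, $\sqrt mA=[h,G']$ and $x=\sqrt m\|z\|w$. By homogeneity, \eqref{socp} minimizes $f(w)$ subject to $\|\bz-w_1h-G'w'\|\le1$. Let $r=2(\omega_0-t)/((\sqrt m+t)^2-\omega_0^2)$. With probability at least $1-\frac32e^{-t^2/2}$, we have $h^T\bz>-t$ and $\|h\|<\sqrt m+t$. Squaring shows that then $\|\bz-rh\|<1+r\omega_0$. Hence some $v$ with $\|v\|<r\omega_0$ satisfies $\|\bz-rh-v\|\le1$.

As $n\to\infty$, $G'G'^T/n\to I$ almost surely. So the shortest solution of $G'w'=v$ has $\sqrt n\|w'\|\to\|v\|$. For large $n$ the point $(r,w')$ is feasible and $f(r,w')=-r$. Every solution then has $w_1\ge r$, and $\Ec_S\ge\sqrt m\,r$.
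\end{proof}

\subsection{What remains open}
For the SOCP we have the sharp bound in terms of $\omega$, but not the worst-case law for each $f$. We do not know whether the factor $50(1+t)$ in Theorem \ref{thm:reg} can be replaced by $1$. The penalized Lasso with squared loss is not treated here.

\section{Proof of the Main Results}
\subsection{Notation}
Put $G=\sqrt mA$ and $\bz=z/\|z\|$. For a closed convex set $K\ni0$, let $\rho(K)$ be the supremum of $\|w\|$ over the minimizers of $\|\bz-Gw\|$ on $K$, or $\infty$ if there are none. By rotation invariance, its law does not depend on $\bz$. The substitution $x=x_0+\sqrt m\|z\|w$ gives
\begin{equation}\label{scale}
\Ec_L=\sqrt m\,\rho(\tau D_f)\quad\text{with}\quad\tau=\frac1{\sqrt m\|z\|},\qquad \Ec_C=\sqrt m\,\rho(C).
\end{equation}
We write $P_H$ for the orthogonal projection onto a subspace $H$, $\ri$ for the relative interior, $\Sc^{d-1}$ for the unit sphere, and $\varphi_d$ for the standard normal density on $\R^d$, with $\varphi=\varphi_1$.

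\subsection{Preliminary results}
A $1$-Lipschitz function $X$ of a standard normal vector has variance at most $1$ and satisfies $\E e^{u(X-\E X)}\le e^{u^2/2}$ for all $u\in\R$ \cite{BLM}. McCoy and Tropp \cite[Thm.~4.8]{MT} proved that, for every closed convex cone,
\begin{equation}\label{mt}
\E\,q^{V/2}\le e^{\delta(q-1)/2}\qquad\text{for all }q>0.
\end{equation}

\begin{lem}\label{lem:gordon}
Let $T\subset\Sc^{n-1}$ be nonempty and compact, let $\psi:T\to\R$ be continuous, and let $\zeta,u\ge0$. With probability at least $1-e^{-u^2/2}$,
\[
\min_{\theta\in T}\{\|\zeta\bz-G\theta\|+\psi(\theta)\}>\sqrt{\zeta^2+m-1}-\E\max_{\theta\in T}\{g^T\theta-\psi(\theta)\}-u .
\]
\end{lem}
\begin{proof}
Gordon's comparison inequality \cite{Gor} gives, for continuous $\Psi$ on $T\times\Sc^{m-1}$,
\[
\E\min_\theta\max_\nu\{-\nu^TG\theta+\Psi(\theta,\nu)\}\ge\E\min_\theta\max_\nu\{h^T\nu-g^T\theta+\Psi(\theta,\nu)\}.
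\]
Take $\Psi=\zeta\bz^T\nu+\psi(\theta)$. The variance bound gives $\E\|\zeta\bz+h\|\ge\sqrt{\zeta^2+m-1}$. Finally, the minimum in the statement is $1$-Lipschitz in $G$.
\end{proof}

The next lemma combines the linear Blaschke--Petkantschin formula \cite[Thm.~7.2.1]{SW} with the law of a diagonal entry of an inverse Wishart matrix \cite[Thm.~3.2.12]{Mui}.

\begin{lem}\label{lem:bp}
Let $1\le k<m$. The range $H$ of an $m\times k$ standard normal matrix is uniformly distributed. In an orthonormal basis of $H$ chosen as a function of $H$, the matrix becomes a $k\times k$ matrix $M$ that is independent of $H$ and has density proportional to $|\det M|^{m-k}e^{-\|M\|_F^2/2}$. For fixed $p$, the vector $M^{-1}p$ is rotation invariant and $\|M^{-1}p\|^2\sim\|p\|^2/\chi^2_{m-k+1}$. In particular, $\sqrt m\,\|M^{-1}P_H\bz\|\sim\Lambda_k$.
\end{lem}

Two further lemmas deal with multiple solutions and with limits.

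\begin{lem}[Uniqueness]\label{lem:unique}
Let $F:\R^n\to(-\infty,\infty]$ be closed and convex with $F(0)=0$, and let $\zeta>0$. Almost surely, either $\|\zeta\bz-Gw\|+F(w)$ has at most one minimizer, or some $w$ satisfies $Gw=\zeta\bz$ and $F(w)\le0$.
\end{lem}
\begin{proof}
For an integer $R$, let $\Phi_R(G)$ be the minimum over $\|w\|\le R$. It is Lipschitz in $G$, so almost surely every $\Phi_R$ is differentiable at $G$. Suppose that a nontrivial segment $I$ consists of minimizers, and take a ball that contains $I$. For $w\in I$, the objective is convex in $G$ and touches $\Phi_R$ from above. Hence $\nabla\Phi_R(G)=-\nu_ww^T$, where $\nu_w$ is a subgradient of the norm at the residual $\zeta\bz-Gw$.

The norm of the residual is affine on $I$, since two convex functions with a constant sum are affine. On a subsegment where the residual is nonzero, $\nu_w$ would therefore be a constant unit vector. Then $\nabla\Phi_R(G)$ would determine $w$, which is impossible. So $Gw=\zeta\bz$ on $I$. Distinct points of $I$ are then linearly independent, which forces $\nabla\Phi_R(G)=0$. For $w\in I$ and $\epsilon\ge0$,
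\[
\Phi_R((1+\epsilon)G)\le F(w/(1+\epsilon))\le F(w)/(1+\epsilon),
\]
with equality at $\epsilon=0$. Differentiating at $0$ gives $F(w)\le0$.
\end{proof}

\begin{lem}[Approximation]\label{lem:approx}
Let $0\in K_1\subset K_2\subset\cdots$ be closed convex sets, and let $K$ be the closure of their union. Almost surely, $\rho(K_j)\to\rho(K)$ and $1_{\{\bz\in GK_j\}}\to1_{\{\bz\in GK\}}$.
\end{lem}
\begin{proof}
The boundary of the convex set $GK$ has measure zero. By Fubini, some fixed $p\ne0$ almost surely avoids it. Rotating and rescaling $G$ preserves null sets, so $\bz$ almost surely avoids it too.

Suppose $\bz$ is interior to $GK$. Then the solution set $S=K\cap G^{-1}\bz$ meets $\ri K$, so $S\cap\ri K$ is dense in $S$. Also $\ri K\subset\bigcup_jK_j$. For large $j$ the solution set for $K_j$ is $S\cap K_j$, and both claims follow.

Otherwise $\bz\notin GK$. By Lemma \ref{lem:unique}, applied to the indicator of $K$, there is at most one minimizer on $K$. If there is none, then $\rho(K_j)\to\infty$, because a limit point of minimizers on the $K_j$ would be one. If $w$ is the minimizer, the objective exceeds its minimum by a fixed amount on $K\cap\{\|w'-w\|=\epsilon\}$. For large $j$, $K_j$ contains a better point inside this sphere. By convexity, the minimizers on $K_j$ exist and lie within $\epsilon$ of $w$.
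\end{proof}

The following theorem is the core of Theorem \ref{thm:exact}. We prove it in Section \ref{sec:mono}.

\begin{thm}[Monotonicity under dilation]\label{thm:mono}
For every closed convex set $K\ni0$ and every $r\geq0$, the probability $\Pro(\rho(\tau K)>r)$ is nondecreasing in $\tau>0$.
\end{thm}

\subsection{Faces of a polyhedron}\label{sec:faces}
Let $K$ be a polyhedron. For a face $\Gamma$ of dimension $k$, write its affine hull as $a+E$, where $E$ is a subspace and $a\perp E$. Let $N_\Gamma\subset E^\perp$ be its normal cone. Almost surely $G$ has full rank on every such $E$.

Suppose $\bz\notin GK$. A minimizer exists, because $GK$ is closed. It lies in the relative interior of some face $\Gamma$, and its nonzero residual is orthogonal to $H=GE$. So $k<m$. With $M:E\to H$ the restriction of $G$, the minimizer and its residual are
\begin{equation}\label{face}
w=a+u,\qquad u=M^{-1}P_H(\bz-Ga),\qquad r_\Gamma=P_{H^\perp}(\bz-Ga).
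\end{equation}
There are finitely many such candidates and the solution set is convex, so the minimizer is unique.

For each face with $k<m$, define $u$ and $r_\Gamma$ by \eqref{face} and put
\[
\Omega_\Gamma=\{a+u\in\ri\Gamma\}\cap\{G^Tr_\Gamma\in N_\Gamma\}.
\]
These are the optimality conditions, and $r_\Gamma\neq0$ almost surely. Hence the events $\Omega_\Gamma$ partition $\{\bz\notin GK\}$, up to null sets. Given $H$, the three objects $M$, $P_HGa$ and $P_{H^\perp}GP_{E^\perp}$ are independent. The vector $u$ depends only on the first two, and $G^Tr_\Gamma$ only on the third.

\subsection{Proof of Theorem \ref{thm:exact}}
(i) By \eqref{scale}, the monotonicity is Theorem \ref{thm:mono}. As $\tau\to\infty$, the sets $\tau D_f$ increase to a dense subset of $C$. Lemma \ref{lem:approx} gives $\rho(\tau D_f)\to\rho(C)$ almost surely along any increasing sequence $\tau\to\infty$. So $\rho(\tau D_f)$ is stochastically dominated by $\rho(C)$, and $\liminf\Pro(\Ec_L>r)\ge\Pro(\Ec_C>r)$. This proves the limit.

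(ii) The argument applies to any closed convex cone. First let $C$ be polyhedral, so that $a=0$ for all faces. Given $H$ and $M$, the vector $G^Tr_\Gamma/\|r_\Gamma\|$ is standard normal on $E^\perp$. By Lemma \ref{lem:bp}, $u$ is rotation invariant in $E$ and $\sqrt m\|u\|\sim\Lambda_k$. Therefore
\[
\Pro(\Omega_\Gamma,\ \sqrt m\|u\|>r)=\Pro(P_Eg\in\ri\Gamma)\,\Pro(P_{E^\perp}g\in N_\Gamma)\,\Pro(\Lambda_k>r).
\]
The product of the first two factors is $\Pro(\Pi_Cg\in\ri\Gamma)$. Summing over faces gives the first formula. Dropping the condition on $\|u\|$ gives $\Pro(z\notin AC)=\Pro(V<m)$. For general $C$, take increasing polyhedral cones whose union is dense in $C$, and use Lemma \ref{lem:approx} and the continuity of the $v_k$. \qed

\subsection{Proof of Theorem \ref{thm:simple}}
We may assume $C\ne\{0\}$.

\smallskip
\noindent$\bullet$ \emph{Lasso.} Fix $\ell,q>0$ and put $2\theta=(q-1)/(q+\ell)$. Let $k<m$, with $B_0=0$ and $W_0\sim\chi^2_{m+1}$. The product of $B_k$ and an independent $\chi^2_m$ variable is $\chi^2_k$, so Jensen's inequality gives $\E e^{\theta mB_k}\le(1-2\theta)^{-k/2}$. Hence
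\begin{equation}\label{chern}
\E e^{\theta(mB_k-\ell W_k)}\le(1-2\theta)^{-k/2}(1+2\theta\ell)^{-(m-k+1)/2}=q^{k/2}\beta^{(m+1)/2},\qquad \beta=1-\frac{\ell}{1+\ell}\Big(1-\frac1q\Big).
\end{equation}
For \eqref{Lup}, take $\ell=s^2/(m-s^2)$ and $q=s/\sqrt\delta>1$. Then $\theta>0$ and $1/q\le\beta\le1$. So $\Pro(\Lambda_k^2>\ell)\le q^{k/2}\beta^{m/2}$ for $k<m$. This also holds for $k\ge m$, where the right side is at least $1$. By \eqref{mt},
\begin{equation}\label{tail}
\Pro(\Lambda_V^2>\ell)\le\exp\Big(\frac\delta2(q-1)-\frac{s^2}2\Big(1-\frac1q\Big)\Big)=e^{-t^2/2}.
\end{equation}
Now \eqref{Lup} follows from \eqref{sandwich}. Letting $s\uparrow\sqrt m$ gives the bound in Remark 1.

For \eqref{Llow}, take $\ell=s^2/(m+1-s^2)$ and $q=s/\sqrt\delta<1$. Now $\theta<0$. So \eqref{chern} and \eqref{mt} bound $\sum_{k<m}v_k\Pro(\Lambda_k^2\le\ell)$ by the same exponential as in \eqref{tail}. Apply Theorem \ref{thm:exact}.

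\smallskip
\noindent$\bullet$ \emph{SOCP.} Put $\zeta=(m-1-s^2)/(2s)$, so that $\sqrt{\zeta^2+m-1}=\zeta+s$. Apply Lemma \ref{lem:gordon} with $T=C\cap\Sc^{n-1}$ and $\psi=0$. With probability at least $1-e^{-t^2/2}$, we have $\|\zeta\bz-G\theta\|>\zeta$ on $T$. The closed convex set $\{w\in C:\|\bz-Gw\|\le1\}$ then contains $0$ and no point of norm $1/\zeta$. So it lies in the ball of radius $1/\zeta$. After rescaling, this set contains every feasible $x$ with $f(x)\le f(x_0)$. Hence solutions exist and $\Ec_S\le\sqrt m/\zeta$. \qed

\section{Proof of Theorem \ref{thm:mono}}\label{sec:mono}
For a fixed $G$, the norm of the minimizer need not increase with $\tau$. We show that its derivative is nonnegative on average, conditionally on the position of the minimizer.

\subsection{Auxiliary result}
\begin{lem}\label{lem:drift}
Let $M$ be as in Lemma \ref{lem:bp}, and let $\beta\sim\Nn(0,\sigma^2I_k)$ be independent of $M$, with $\sigma>0$. Fix $p\in\R^k$ and put $u=M^{-1}(p-\beta)$. Then
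\[
\E[\sigma^2-u^TM^{-1}\beta\mid u]\ge0 .
\]
\end{lem}
\begin{proof}
Put $d=m-k+1\ge2$. Substituting $\beta=p-Mu$ shows that $(M,u)$ has density proportional to
\[
|\det M|^{d}\exp\Big(-\frac{\|M\|_F^2}2-\frac{\|p-Mu\|^2}{2\sigma^2}\Big).
\]
Fix $u\ne0$, and choose coordinates in which $u$ points along the first axis. Condition on the last $k-1$ columns of $M$ and on the projection of the first column onto their span. Let $\nu$ be a unit normal to that span. Only the component $\xi$ of the first column along $\nu$ remains random.

Now $\det M$ is proportional to $\xi$, and the first row of $M^{-1}$ is $\nu^T/\xi$. So $\xi$ has density proportional to $|\xi|^de^{-\Theta(\xi)}$, where
\[
\Theta(\xi)=\frac{\xi^2}2+\frac{(\nu^Tp-\|u\|\xi)^2}{2\sigma^2}.
\]
Moreover,
\[
\sigma^2-u^TM^{-1}\beta=\sigma^2-\frac{\|u\|(\nu^Tp-\|u\|\xi)}{\xi}=\frac{\sigma^2\Theta'(\xi)}{\xi}.
\]
Integration by parts gives $\int|\xi|^d\xi^{-1}\Theta'e^{-\Theta}\,d\xi=(d-1)\int|\xi|^{d-2}e^{-\Theta}\,d\xi>0$.
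\end{proof}

\subsection{Proof}
Stochastic order passes to limits. By Lemma \ref{lem:approx}, we may therefore assume that $K$ is a bounded polyhedron containing $0$. Let $\tau^*=\inf\{\tau:\bz\in\tau GK\}$.

For $\tau\ge\tau^*$, the solution set $\tau K\cap G^{-1}\bz$ increases with $\tau$. For $\tau<\tau^*$, the minimizer $w_\tau$ is unique, and hence continuous in $\tau$. By \eqref{face}, it always equals one of the finitely many affine functions $\tau a+M^{-1}P_H(\bz-\tau Ga)$, so it is piecewise affine. If $\tau^*<\infty$, its limit at $\tau^*$ is a minimizer on $\tau^*K$. So $\rho(\tau K)$ can only jump upward there.

Let $\phi$ be a bounded nondecreasing $C^1$ function with bounded derivative. For $\tau_1<\tau_2$ we obtain
\begin{equation}\label{flux}
\phi(\rho(\tau_2K)^2)-\phi(\rho(\tau_1K)^2)\ge2\int_{\tau_1}^{\tau_2}1_{\{\tau<\tau^*\}}\,\phi'(\|w_\tau\|^2)\,w_\tau^T\dot w_\tau\,d\tau .
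\end{equation}
On the face $\tau\Gamma$ we have $\dot w_\tau=a-M^{-1}P_HGa$. This is integrable, because $\E\|M^{-1}\|<\infty$ for $k<m$. Also $w_\tau$ is bounded, so Fubini applies. It suffices to show that, for each $\tau$ and each face, the integrand has nonnegative expectation on the corresponding event of Section \ref{sec:faces}.

After rescaling $K$, take $\tau=1$. The cases $a=0$ and $k=0$ are immediate. Otherwise condition on $H$, and put $\sigma=\|a\|$, $\beta=P_HGa$ and $p=P_H\bz$. Since $a\perp E$,
\[
\|w\|^2=\sigma^2+\|u\|^2,\qquad w^T\dot w=\sigma^2-u^TM^{-1}\beta .
\]
The condition $G^Tr_\Gamma\in N_\Gamma$ is independent of $(M,\beta)$. The remaining factor, $1_{\{a+u\in\ri\Gamma\}}\phi'(\sigma^2+\|u\|^2)$, is a nonnegative function of $u$. By Lemma \ref{lem:drift}, the expectation is nonnegative. Hence $\E\phi(\rho(\tau K)^2)$ is nondecreasing in $\tau$ for every such $\phi$. \qed

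\section{Proof of Theorem \ref{thm:reg}}
A large error produces a critical point on a sphere. We count these points by the Kac--Rice formula and compare the count with a Gaussian integral over $\R^n$. This comparison is in the spirit of Taylor's Gaussian kinematic formula \cite{Tay}. Auxiliary symbols are local to this section.

\subsection{Auxiliary results}
We use the Kac--Rice formula in the following form \cite[Ch.~6]{AW}. Let $Z$ be a smooth Gaussian field on a $d$-dimensional manifold, with values in $\R^d$ in local orthonormal frames, such that each $Z(v)$ is nondegenerate. Let $Y$ be a continuous field, jointly Gaussian with $Z$, and let $O$ be an open set. The expected number of zeros $v$ in a Borel set $U$ with $Y(v)\in O$ is
\[
\int_U p_{Z(v)}(0)\,\E\big[|\det Z'(v)|\,1_{\{Y(v)\in O\}}\,\big|\,Z(v)=0\big]\,dv ,
\]
where $p_{Z(v)}$ is the density of $Z(v)$.

\begin{lem}\label{lem:corr}
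Let $p$ be a polynomial with nonnegative coefficients, let $i\ge0$ be an integer, and let $b<\alpha$ and $t\ge0$. With $\gamma\sim\Nn(0,1)$,
\[
\int_b^\alpha\varphi(c)\sum_{k=0}^i\binom ik(\alpha-c)^{i-k}p^{(k)}(c-b)\,dc\le\E(\alpha-t-\gamma)_+^i\int_0^\infty\varphi(b+a)e^{ta}p(a)\,da .
\]
\end{lem}
\begin{proof}
First let $t=0$. By linearity, take $p(a)=a^j$. Put $U_1(c)=(\alpha-c)_+^i$, $U_2(c)=(c-b)_+^j$ and $J=\min(i,j)$, where a zeroth power denotes the indicator of positivity. Let $\Psi(\tau)=\E\,U_1(\gamma_1)U_2(\gamma_2)$ for standard normal variables with correlation $1-\tau$. Gaussian integration by parts gives
\[
\Psi^{(k)}(\tau)=(-1)^k\,\E\,U_1^{(k)}(\gamma_1)U_2^{(k)}(\gamma_2),\qquad k\le J .
\]
The function $(-1)^JU_1^{(J)}$ is nonincreasing and $U_2^{(J)}$ is nondecreasing. The same identity, after smoothing, shows that $\Psi^{(J)}$ is nondecreasing. By Taylor's formula, $\sum_{k\le J}\Psi^{(k)}(0)/k!\le\Psi(1)$, which is the claim.

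For $t>0$, use $\varphi(c)\le e^{t^2/2-tb}\varphi(c-t)$ for $c\ge b$. Then apply the case $t=0$ to $b-t$ and $\alpha-t$.
\end{proof}

\begin{lem}\label{lem:elem}
Let $t,L>0$ and $0<N\le L^2$, and put $\eta=Nt/(L(L+t))$.
\begin{itemize}
\item[(a)] If $X>0$ is a $1$-Lipschitz function of a standard normal vector and $\E X\le L$, then $\E(1-t/X)_+^N\le e^{-tN/L}$.
\item[(b)] For all $v>\eta$, $(1-\eta/v)^Ne^{-tv+L\eta+\eta^2/2}\le e^{-tN/L}$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\mu=t/(L+t)$. Then $N\log(1-\mu)\le-N\mu-N\mu^2/2\le-L\eta-\eta^2/2$.

For (a), the concave function $N\log(1-t/X)$ has slope $\eta$ at $X=L+t$. So the expectation is at most $(1-\mu)^N\E e^{\eta(X-L-t)}\le e^{-\eta(L+t)}=e^{-tN/L}$.

For (b), the logarithm of the left side is concave in $v$. It is stationary at $v=N/L$, where $\eta/v=\mu$.
\end{proof}

\subsection{Proof}
The claim is trivial for $t\le3$. So let $t>3$, which forces $m\ge10$. Put
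\[
D=\lambda\partial f(x_0),\qquad h_D(\theta)=\max_{v\in D}v^T\theta,\qquad L=m/s,\qquad\zeta=\sqrt{L^2-m}.
\]
Then $L>\sqrt m>t$ and $\sqrt m/\zeta=s/\sqrt{m-s^2}$. Since $\dist(\cdot,D)$ is $1$-Lipschitz,
\begin{equation}\label{mgf}
e^{-ts}\,\E e^{t\dist(g,D)}\le e^{-t^2/2}.
\end{equation}

\noindent$\bullet$ \emph{Reduction to critical points.} Substitute $x=x_0+\sqrt m\|z\|\theta/\zeta$. Then \eqref{sqrt} becomes the minimization of $\|\zeta\bz-G\theta\|+F_0(\theta)$, where $F_0$ is convex, $F_0(0)=0$ and $F_0\ge h_D$. The bad event is that there is no minimizer, or that some minimizer has norm greater than $1$.

The polar of the cone $Q=\{h_D\le0\}$ contains $D$, so $Q$ has statistical dimension at most $\delta_\lambda$. By Theorem \ref{thm:exact}(ii) and Remark 1, applied to $Q$,
\begin{equation}\label{exc1}
\Pro(\bz\in GQ)\le e^{-t^2/2}.
\end{equation}
Suppose that the bad event occurs and $\bz\notin GQ$. By Lemma \ref{lem:unique}, almost surely there is at most one minimizer. So the minimum over the unit ball is strictly larger than the global infimum.

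Let $F$ run through a sequence of smooth convex mollifications of $F_0$ that converges locally uniformly. The strict inequality persists for all late terms. For $\theta\in\Sc^{n-1}$ put
\[
\xi=\nabla F(\theta),\qquad b=\xi^T\theta,\qquad\xi_\perp=\xi-b\theta,
\]
and let $M\succeq0$ be the compression of $\nabla^2F(\theta)$ to $\theta^\perp$. Convexity gives $b\ge F(\theta)-F(0)\ge h_D(\theta)-\epsilon$, where $\epsilon\to0$ along the sequence. Hence
\begin{equation}\label{dist}
v^T\theta-b\le\dist(v,D)+\epsilon\qquad\text{for all }v\in\R^n .
\end{equation}
The minimizer $\theta$ over the unit ball lies on the sphere and has a positive Lagrange multiplier. So there are a unit vector $\nu$ and a number $a>0$ for which one of the following holds:
\begin{align*}
\text{Type 1:}\quad&G^T\nu=\xi+a\theta,&&\zeta\bz-G\theta=\varrho\nu,&&\varrho>0;\\
\text{Type 2:}\quad&G^T\nu=\kappa\xi+a\theta,&&G\theta=\zeta\bz,&&\kappa\ge1,\ b>0.
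\end{align*}
Type 1 is the case of a nonzero residual. To justify Type 2, note that $h_D$ is positive on the compact set $\{\theta\in\Sc^{n-1}:G\theta=\zeta\bz\}$, because $\bz\notin GQ$. So $b>0$ for all late terms. The subgradient of the norm in the optimality condition is then nonzero, and $1/\kappa$ is its length.

Put $\alpha=\zeta\bz^T\nu$ and $\alpha_*=L-s+1/t$. In Type 2 we have $\alpha=\kappa b+a\ge h_D(\theta)-\epsilon$. If Type 2 occurs with $\alpha\le\alpha_*$ for infinitely many terms, then
\[
\min_{\|\theta\|=1}\{\|\zeta\bz-G\theta\|+h_D(\theta)\}\le\alpha_* .
\]
Since $\sqrt{L^2-1}-\sqrt{\delta_\lambda}\ge\alpha_*+t-2/t$, Lemma \ref{lem:gordon} bounds the probability of this event by $e^{-(t-2/t)^2/2}\le e^2e^{-t^2/2}$.

Let $N_1$ count the solutions of Type 1, and let $N_2$ count those of Type 2 with $\alpha>\alpha_*$. By \eqref{exc1} and Fatou's lemma,
\begin{equation}\label{total}
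\Pro(\Ec_\lambda>\sqrt m/\zeta)\le(1+e^2)e^{-t^2/2}+\liminf\E[N_1+N_2].
\end{equation}
We will use the following consequence of convexity:
\begin{equation}\label{max}
\begin{gathered}
\text{if }v=\kappa\nabla F(\theta)+a\theta\text{ with }\kappa,a>0\text{ and }\|\theta\|=1,\\
\text{then }\theta\text{ is the unique maximizer of }v^T\theta'-\kappa F(\theta')\text{ over }\|\theta'\|\le1 .
\end{gathered}
\end{equation}
For fixed $(\theta,\nu)$, the blocks $c=\nu^TG\theta$, $P_{\theta^\perp}G^T\nu$, $P_{\nu^\perp}G\theta$ and $H=P_{\nu^\perp}GP_{\theta^\perp}$ are independent and standard normal.

\smallskip
\noindent$\bullet$ \emph{Type 1.} These solutions are the zeros of $\big(P_{\theta^\perp}(G^T\nu-\xi),\,P_{\nu^\perp}(G\theta-\zeta\bz)\big)$ on $\Sc^{n-1}\times\Sc^{m-1}$ at which $a=c-b$ and $\varrho=\alpha-c$ are positive. At such a zero, the derivative is
\[
\begin{pmatrix}-(M+aI)&H^T\\H&\varrho I\end{pmatrix}.
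\]
Its determinant has absolute value $\varrho^{m-1}\det(M+aI+H^TH/\varrho)$. Put $p(a)=\det(M+aI)$. Expand in principal minors in an eigenbasis of $M$. A $k\times k$ principal minor of $H^TH$ has mean $k!\binom{m-1}k$. So the mean over $H$ is $\sum_k\binom{m-1}k\varrho^{m-1-k}p^{(k)}(a)$. The Kac--Rice formula and Lemma \ref{lem:corr} give
\[
\E N_1\le\int\varphi_{m-1}(\zeta P_{\nu^\perp}\bz)\,\E(\alpha-t-\gamma)_+^{m-1}\,d\nu\ \cdot\int\!\!\int_0^\infty\varphi_{n-1}(\xi_\perp)\varphi(b+a)\,e^{ta}p(a)\,da\,d\theta .
\]
In polar coordinates, the first factor equals $\E(1-t/X)_+^{m-1}$ with $X=\|\zeta\bz+h\|$. Since $\E X\le L$, Lemma \ref{lem:elem}(a) bounds it by $e^{-t(m-1)/L}\le e^{1-ts}$.

For the second factor, the map $(\theta,a)\mapsto v=\xi+a\theta$ is injective by \eqref{max} and has Jacobian $p(a)$. Also $\varphi_n(v)=\varphi_{n-1}(\xi_\perp)\varphi(b+a)$, and $a\le\dist(v,D)+\epsilon$ by \eqref{dist}. So this factor is at most $e^{t\epsilon}\E e^{t\dist(g,D)}$. By \eqref{mgf},
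\begin{equation}\label{N1}
\E N_1\le e^{1+t\epsilon}e^{-t^2/2}.
\end{equation}

\noindent$\bullet$ \emph{Type 2.} If $n\le m$, then $N_2=0$ almost surely, so let $n>m$. These solutions are zeros of $\big(P_{\theta^\perp}(G^T\nu-\kappa\xi),\,G\theta-\zeta\bz\big)$ in the variables $(\theta,\nu,\kappa)$. At a zero, $a=\alpha-\kappa b$ and the derivative is
\[
\begin{pmatrix}-S&H^T&-\xi_\perp\\H&0&0\\\kappa\xi_\perp^T&0&0\end{pmatrix},\qquad S=\kappa M+aI\succ0 .
\]
Let $\tilde H$ be $H$ with the row $\xi_\perp^T$ appended. The determinant has absolute value $\kappa\det S\,\det(\tilde HS^{-1}\tilde H^T)$. Work in an eigenbasis of $M$, and let $S_l$ be the eigenvalues of $S$. By the Cauchy--Binet formula, the mean over $H$ is
\[
\kappa\,(m-1)!\sum_{|I|=m}\ \sum_{l\in I}\xi_{\perp,l}^2\prod_{l'\notin I}S_{l'}=q^{(m-1)}(a),\qquad\text{where}\quad q(a)=\kappa\,\xi_\perp^T\operatorname{adj}(\kappa M+aI)\,\xi_\perp .
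\]
The polynomial $q$ has nonnegative coefficients. Reducing the integral over $\nu$ to one over $\alpha$, the Kac--Rice formula gives
\begin{equation}\label{KR2}
\E N_2=\int_1^\infty\!\!\int_{\{b>0\}}\varphi_{n-1}(\kappa\xi_\perp)\int_{\max(\kappa b,\alpha_*)<\alpha<\zeta}\Xi(\alpha)\,q^{(m-1)}(\alpha-\kappa b)\,d\alpha\,d\theta\,d\kappa,
\end{equation}
where $\Xi(\alpha)=\varphi_m(\zeta\bz)\,|\Sc^{m-2}|\,\zeta^{2-m}(\zeta^2-\alpha^2)^{(m-3)/2}$.

Take $\eta$ from Lemma \ref{lem:elem} with $N=m-3$, and put $\ell=L+\eta$. We claim that
\begin{equation}\label{kernel}
\Xi(\alpha)\le43\,t\,e^{-ts}\,\varphi(\ell)\,e^{t(\ell-\alpha)}\frac{(\ell-\alpha)^{m-2}}{(m-2)!},\qquad\alpha_*<\alpha<\zeta .
\end{equation}
Put $u=L/\zeta$ and $v=\ell-\alpha$. Since $\zeta^2/L=L-s$, we have the identity
\[
m(\zeta^2-\alpha^2)=\zeta^2(L-\alpha)^2-L^2(\alpha-L+s)^2 .
\]
In our range, $L-\alpha<\sqrt m$ and $\alpha-L+s>1/t$. Together with $(m-3)/2\ge m/3$, this gives
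\[
(\zeta^2-\alpha^2)^{(m-3)/2}\le\big(\zeta(v-\eta)/\sqrt m\big)^{m-3}e^{-u^2/(3t^2)} .
\]
By the duplication formula for the Gamma function,
\[
\frac{\Xi(\alpha)\,(m-2)!}{\varphi(\ell)e^{tv}v^{m-2}}\le\frac{2^{(m-1)/2}\Gamma(m/2)e^{m/2}}{\sqrt\pi\,m^{(m-3)/2}}\cdot\frac{e^{-u^2/(3t^2)}}{\zeta v}\cdot\Big(1-\frac\eta v\Big)^{m-3}e^{-tv+L\eta+\eta^2/2}.
\]
Stirling's bound shows that the first factor is at most $\sqrt2\,m\,e^{1/60}$. In the second, $v>L-\zeta\ge m/(2L)$. By Lemma \ref{lem:elem}(b), the third is at most $e^{3-ts}$. The product is therefore at most $2\sqrt2\,e^{3+1/60}\,ue^{-u^2/(3t^2)}\,e^{-ts}$. Since $ue^{-u^2/(3t^2)}\le t\sqrt{3/(2e)}$, this proves \eqref{kernel}.

Insert \eqref{kernel} into \eqref{KR2}, and use $e^{t(\ell-\alpha)}\le e^{t(\ell-\kappa b)}$. Taylor's formula gives
\[
\int_{\kappa b}^{\ell}\frac{(\ell-\alpha)^{m-2}}{(m-2)!}\,q^{(m-1)}(\alpha-\kappa b)\,d\alpha\le q(\ell-\kappa b).
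\]
Hence
\[
\E N_2\le43\,t\,e^{-ts}\iint_{\{\kappa\ge1,\ 0<\kappa b<\ell\}}\varphi_{n-1}(\kappa\xi_\perp)\varphi(\ell)\,e^{t(\ell-\kappa b)}\,q(\ell-\kappa b)\,d\theta\,d\kappa .
\]
Now consider the map
\[
(\theta,\kappa)\mapsto w=\kappa\xi_\perp+\ell\theta=\kappa\xi+(\ell-\kappa b)\theta .
\]
Its derivative is $\left(\begin{smallmatrix}\kappa M+(\ell-\kappa b)I&\xi_\perp\\-\kappa\xi_\perp^T&0\end{smallmatrix}\right)$, so its Jacobian is $q(\ell-\kappa b)$. The map is injective where the Jacobian is nonzero. Indeed, two preimages of $w$ both satisfy $w^T\theta=\ell$. By \eqref{max}, they then have the same value of $F$, and hence the same $\theta$. Since $\xi_\perp\ne0$, they have the same $\kappa$.

Finally, $\varphi_n(w)=\varphi_{n-1}(\kappa\xi_\perp)\varphi(\ell)$, and $\ell-\kappa b\le w^T\theta-b\le\dist(w,D)+\epsilon$ by \eqref{dist}. So the double integral is at most $e^{t\epsilon}\E e^{t\dist(g,D)}$. By \eqref{mgf},
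\begin{equation}\label{N2}
\E N_2\le43\,t\,e^{t\epsilon}e^{-t^2/2}.
\end{equation}
Substituting \eqref{N1} and \eqref{N2} into \eqref{total} gives the bound $(1+e+e^2+43t)e^{-t^2/2}\le50(1+t)e^{-t^2/2}$. The last assertion of the theorem follows from $50(5+t)e^{-8-4t}\le1$. \qed

\end{document}
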